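\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Finite groups with and without invariant theta characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

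\begin{abstract}
Atiyah proved that every automorphism of a compact Riemann surface fixes a theta characteristic, that is, a spin structure. We determine when a whole group $G$ of automorphisms fixes one. This happens if and only if $G$ has a double cover in which every involution with a fixed point lifts to an element of order four. We deduce that Atiyah's theorem holds for all actions of $G$ exactly when the Sylow $2$-subgroups of $G$ are cyclic or dihedral. In even genus this condition decides each individual action, whereas in odd genus existence cannot be tested on subgroups with a bounded number of generators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Atiyah} and \cite{Mumford}, Atiyah and Mumford studied the square roots of the canonical bundle of a curve.

\begin{definition}
Let $C$ be a smooth compact complex curve of genus $g\geq2$. A {\bf theta characteristic} of $C$ is the class of a line bundle $\theta$ with $\theta^{\otimes2}\cong K_C$. It is {\bf even} or {\bf odd} according to the parity of $h^0(C,\theta)$. A group $G\subset\operatorname{Aut}(C)$ permutes the set $\Theta(C)$ of the $2^{2g}$ theta characteristics, and we write $\Theta(C)^G$ for the set of fixed ones.
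\end{definition}

For example, $\Theta(C)^G\neq\varnothing$ if $G$ is cyclic \cite{Atiyah}. Kallel and Sjerve \cite{KS} counted invariant theta characteristics for cyclic actions, and treated hyperelliptic curves and Klein's quartic. Dolgachev \cite{Dolgachev} studied invariant line bundles by means of the Schur multiplier, in particular on the modular curves $X(p)$. Braden and Disney-Hogg \cite{BDH} settled the case of Hurwitz curves with simple automorphism group. They also computed the orbits for many curves of small genus, and pointed out that the available theory does not account for all their data. Catanese, Keum, Kim and Lee \cite{CKKL} found $\#\Theta(C)^G$ for the curves which occur in fake quadrics isogenous to a product of unmixed type, proving existence separately for each curve.

The first of the following problems is the subject of \cite{KS,BDH}. The other two ask how far Atiyah's theorem extends.

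\medskip
\noindent\textbf{Problem 1.} Given an action of $G$ on $C$, decide whether $\Theta(C)^G$ is nonempty. If it is, find the number and the parities of its elements.

\medskip
\noindent\textbf{Problem 2.} Which finite groups fix a theta characteristic in each of their actions?

\medskip
\noindent\textbf{Problem 3.} Can the existence of an invariant theta characteristic be tested on small subgroups?

\medskip

A \emph{double cover} of $G$ is a central extension $1\to\langle z\rangle\to\wt G\to G\to1$ with $z$ of order two. Double covers are classified by $H^2(G,\FF_2)$. For $u\in H^2(G,\FF_2)$ and an involution $t\in G$, let $u(t)\in\FF_2$ be the restriction of $u$ to $\langle t\rangle$. Thus $u(t)=1$ means that the lifts of $t$ have order four.

Let the action have signature $[h;m_1,\dots,m_r]$, where $m_1,\dots,m_e$ are even and the other $m_i$ are odd, and let $(a_1,b_1,\dots,a_h,b_h,g_1,\dots,g_r)$ be a generating vector. The involutions which have a fixed point on $C$ are the conjugates of $t_i:=g_i^{m_i/2}$, $1\leq i\leq e$. We define a linear map
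\[
R\colon H^2(G,\FF_2)\longrightarrow\FF_2^{\max(e,1)}
\]
as follows. If $e>0$, then $R(u)=(u(t_1),\dots,u(t_e))$. If $e=0$, then each $g_i$ has a unique lift $\wt g_i$ of odd order, and $R(u)$ is given by
\[
\prod_j[\wt a_j,\wt b_j]\prod_i\wt g_i=z^{R(u)},
\]
where $\wt a_j,\wt b_j$ are arbitrary lifts. Put
\[
c:=\dim\operatorname{coker}R,\qquad s:=\dim H_2(G,\ZZ)\otimes\FF_2 .
\]
The number $s$ is the $2$-rank of the Schur multiplier of $G$.

\begin{theorem}\label{main}
The group $G$ fixes a theta characteristic of $C$ if and only if it has a double cover in which every involution with a fixed point on $C$ lifts to an element of order four. In that case
\[
\#\Theta(C)^G=2^{\,2h+s+c-1}.
\]
\end{theorem}

The parities are treated in Theorem~\ref{parity}. Our next result answers Problem 2. We count the trivial group as cyclic and $(\ZZ/2)^2$ as dihedral.

\begin{theorem}\label{sylow}
For a finite group $G$ the following are equivalent.
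\begin{enumerate}
\item Every faithful action of $G$ on a curve of genus at least two fixes a theta characteristic.
\item The Sylow $2$-subgroups of $G$ are cyclic or dihedral.
\end{enumerate}
Moreover, if $C$ has even genus or is a smooth plane curve, then a group $G\subset\operatorname{Aut}(C)$ fixes a theta characteristic of $C$ if and only if it satisfies {\rm(2)}.
\end{theorem}

The answer to Problem 3 depends on the parity of the genus.

\begin{theorem}\label{local}
\leavevmode
\begin{enumerate}
\item If $C$ has even genus, then $G$ fixes a theta characteristic if and only if each of its subgroups of order $8$ does.
\item For every $k\geq1$ the group $(\ZZ/2)^{3k}$ acts on a curve of odd genus so that it fixes no theta characteristic, while each of its proper subgroups fixes one.
\end{enumerate}
\end{theorem}

The table below collects some examples from Sections 4--6. All of them have $h=0$. The third and fourth lines show that the group and the signature do not decide existence.

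\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$G$ & $g(C)$ & $T$ & $s$ & $c$ & $\#\Theta(C)^G$\\ \hline
$\PSL_2(\FF_7)$ & 3 & $[2,3,7]$ & 1 & 0 & 1\\
$\PSL_2(\FF_8)$ & 7 & $[2,3,7]$ & 0 & 1 & 0\\
$\ZZ/4\times\ZZ/2$ & 3 & $[4,4,2,2]$ & 1 & 2 & 4\\
$\ZZ/4\times\ZZ/2$ & 3 & $[4,4,2,2]$ & 1 & 2 & 0\\
$Q_8$ & 2 & $[4,4,4]$ & 0 & 3 & 0
\end{tabular}
\end{center}

\begin{remark}
The new part of Theorem~\ref{main} is the existence criterion. Once existence is known, the number comes from the five-term exact sequence, as in \cite[\S2]{CKKL}, where $h=0$. Lemma~\ref{split} is also proved there for $h=0$ and $e>0$. In \cite[\S5]{CKKL} the lifts of order four in $\SL_2(\FF_5)$ are used to obtain an $\mathfrak A_5$-invariant theta characteristic.
\end{remark}

\bigskip
\noindent\textbf{STRATEGY}
\medskip

\begin{enumerate}
\item An invariant theta characteristic need not be $G$-linearized, but a double cover of $G$ acts on it. The pull-back of this cover to the Fuchsian group $\Gamma$ of the action is the preimage of $\Gamma$ in $\SL_2(\RR)$. Conversely, every double cover with this pull-back comes from an invariant theta characteristic.
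\item If $\Gamma$ contains an involution, then two double covers of $\Gamma$ agree as soon as they agree over the involutions. This gives Theorem~\ref{main}.
\item If all involutions of $G$ have fixed points, then the double cover has only one involution. The $2$-groups with this property are cyclic or generalized quaternion, which gives Theorem~\ref{sylow}.
\end{enumerate}

\bigskip
\noindent\textbf{NOTATION}
\medskip

Except in Proposition~\ref{charp}, the ground field is $\CC$. Curves have genus at least two and actions are faithful.

\smallskip
\noindent $T=[h;m_1,\dots,m_r]$: the signature of $f\colon C\to C/G$. We omit $h$ when it is zero.

\noindent $\pi\subset\Gamma\subset\PSL_2(\RR)$: the Fuchsian groups with $C=\HH/\pi$ and $G=\Gamma/\pi$. We have
\[
\Gamma=\Bigl\langle\alpha_1,\beta_1,\dots,\alpha_h,\beta_h,\gamma_1,\dots,\gamma_r\ \Bigm|\ \gamma_i^{m_i}=1,\ \prod_j[\alpha_j,\beta_j]\prod_i\gamma_i=1\Bigr\rangle .
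\]

\noindent $\varphi\colon\Gamma\to G$: the projection. It sends $\alpha_j,\beta_j,\gamma_i$ to $a_j,b_j,g_i$.

\noindent $\wt\pi\subset\wt\Gamma$: the preimages of $\pi$ and $\Gamma$ in $\SL_2(\RR)$.

\noindent $w\in H^2(\Gamma,\FF_2)$: the class of the double cover $\wt\Gamma$.

\noindent $I(G)$: the set of involutions of $G$ which have a fixed point on $C$.

\noindent $Z(t)$: the centralizer of $t$ in $G$.

\section{Generalities on double covers and theta characteristics}

We begin with the double covers of $\Gamma$.

\begin{lemma}\label{split}
Let $\Gamma'$ be a double cover of $\Gamma$, with central involution $z$.
\begin{enumerate}
\item If $e>0$, then $\Gamma'$ splits if and only if it splits over each of the subgroups $\langle\gamma_i^{m_i/2}\rangle$, $1\leq i\leq e$.
\item If $e=0$, then $\Gamma'$ splits if and only if $\prod_j[\alpha_j',\beta_j']\prod_i\gamma_i'=1$, where $\alpha_j',\beta_j'$ are any lifts and $\gamma_i'$ is the lift of odd order.
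\end{enumerate}
In particular, the kernel of $\varphi^*\colon H^2(G,\FF_2)\to H^2(\Gamma,\FF_2)$ is $\ker R$.
\end{lemma}

\begin{proof}
A splitting is a choice of lifts of the generators which satisfies the relations of $\Gamma$. The commutators do not depend on the lifts. If $m_i$ is odd, exactly one lift $\gamma_i'$ satisfies $(\gamma_i')^{m_i}=1$. This proves (2).

In (1) the condition is clearly necessary. Suppose that it holds. For $i\leq e$ both lifts of $\gamma_i$ satisfy $(\gamma_i')^{m_i}=((\gamma_i')^{m_i/2})^2=1$. So we can choose lifts satisfying all the power relations. The long product is then $1$ or $z$, and in the second case we replace $\gamma_1'$ by $z\gamma_1'$.

The last assertion follows because $\varphi$ is injective on each $\langle\gamma_i\rangle$.
\end{proof}

Next we recall the classical description of theta characteristics by automorphy factors of weight one. The group $\SL_2(\RR)$ acts on the line bundle $\mathcal L=\HH\times\CC$ by
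\[
A\cdot(\tau,v)=\bigl(A\tau,(A_{21}\tau+A_{22})v\bigr).
\]
The element $-1$ acts as $-1$. Since $A^*d\tau=(A_{21}\tau+A_{22})^{-2}d\tau$, we have an equivariant isomorphism $\mathcal L^{\otimes2}\cong K_\HH$. By a \emph{lift of $\pi$} we mean a subgroup $N\subset\wt\pi$ which maps isomorphically onto $\pi$.

\begin{lemma}\label{lifts}
The map $N\mapsto\theta_N:=\mathcal L/N$ is a bijection from the set of lifts of $\pi$ to $\Theta(C)$. The class $\theta_N$ is $G$-invariant if and only if $N$ is normal in $\wt\Gamma$.
\end{lemma}

\begin{proof}
Let $\theta\in\Theta(C)$ and fix an isomorphism $\theta^{\otimes2}\cong K_C$. As $\HH$ is simply connected, the pull-back of $\theta$ is isomorphic to $\mathcal L$ as a square root of $K_\HH$. An element of $\pi$ has exactly two lifts to $\mathcal L$ which induce its natural action on $K_\HH$, namely its two preimages in $\SL_2(\RR)$. Hence $\theta=\theta_N$ for some $N$.

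Two lifts of $\pi$ differ by a character $\chi\colon\pi\to\{\pm1\}$, and the corresponding bundles differ by the flat bundle of $\chi$. A flat unitary line bundle on $C$ is holomorphically trivial only if its character is trivial. So the map is injective.

Finally, an element $A\in\wt\Gamma$ induces an isomorphism $\theta_N\to\theta_{ANA^{-1}}$ which covers the image of $A$ in $G$. Thus the action of $G$ on $\Theta(C)$ corresponds to conjugation of lifts.
\end{proof}

\begin{definition}
For $\theta=\theta_N\in\Theta(C)^G$ we put $\wt G_\theta:=\wt\Gamma/N$.
\end{definition}

This is a double cover of $G$. It acts on $\theta$, with $z$ acting as $-1$, and it induces the natural action of $G$ on $\theta^{\otimes2}\cong K_C$.

\begin{proposition}\label{image}
We have $\Theta(C)^G\neq\varnothing$ if and only if $w=\varphi^*u$ for some $u\in H^2(G,\FF_2)$.
\end{proposition}

\begin{proof}
If $\theta$ is invariant, then the natural map $\wt\Gamma\to\Gamma\times_G\wt G_\theta$ is an isomorphism of double covers of $\Gamma$. So $w$ is the pull-back of the class of $\wt G_\theta$.

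Conversely, let $w=\varphi^*u$ and let $\wt G$ represent $u$. Then there is a homomorphism $\wt\Gamma\to\wt G$ which lies over $\varphi$ and sends $-1$ to $z$. Its kernel has index two in $\wt\pi$ and does not contain $-1$. Hence the kernel is a lift of $\pi$ which is normal in $\wt\Gamma$.
\end{proof}

\begin{lemma}\label{odd}
Let $P$ be a Sylow $2$-subgroup of $G$. Then $\Theta(C)^G\neq\varnothing$ if and only if $\Theta(C)^P\neq\varnothing$.
\end{lemma}

\begin{proof}
Write $[G:P]=2k+1$. If $\theta\in\Theta(C)^P$, then $K_C^{-k}\otimes\bigotimes_{\sigma\in G/P}\sigma_*\theta$ is a $G$-invariant theta characteristic. The converse is clear.
\end{proof}

\section{Existence, number, parity}

\noindent\textbf{3.1. Existence and number.}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $e>0$. The only involution of $\SL_2(\RR)$ is $-1$, so $w$ is nonzero on every involution of $\Gamma$. We apply Lemma~\ref{split}(1) to the class $w+\varphi^*u$. It shows that
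\[
w=\varphi^*u\quad\Longleftrightarrow\quad u(t_1)=\dots=u(t_e)=1 .
\]
The value $u(t)$ depends only on the conjugacy class of $t$, so the right hand side says that $u(t)=1$ for all $t\in I(G)$. The criterion now follows from Proposition~\ref{image}.

If $e=0$, then $I(G)$ is empty and every double cover satisfies the condition. Let $m_x$ be the order of the stabilizer of $x\in C$, and put
\begin{equation}\label{half}
D:=\sum_{x\in C}\frac{m_x-1}{2}\,x .
\end{equation}
By the Hurwitz formula, $f^*\theta_0\otimes\mathcal O_C(D)$ is an invariant theta characteristic for every square root $\theta_0$ of $K_{C/G}$. So the criterion holds in this case too.

Now suppose that $\Theta(C)^G\neq\varnothing$. Then it is a torsor under $H^1(\pi,\FF_2)^G$. By Lemma~\ref{split}, the five-term exact sequence gives
\[
0\longrightarrow H^1(G,\FF_2)\longrightarrow H^1(\Gamma,\FF_2)\longrightarrow H^1(\pi,\FF_2)^G\longrightarrow\ker R\longrightarrow0 .
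\]
Put $d=\dim H^1(G,\FF_2)$ and $n=\max(e,1)$. The presentation of $\Gamma$ gives $\dim H^1(\Gamma,\FF_2)=2h+n-1$. The universal coefficient theorem gives $\dim H^2(G,\FF_2)=d+s$, so that $\dim\ker R=d+s-(n-c)$. Therefore
\[
\dim H^1(\pi,\FF_2)^G=(2h+n-1)-d+(d+s-n+c)=2h+s+c-1 .\qedhere
\]
\end{proof}

Curves with a unique invariant theta characteristic are a main topic of \cite{BDH}. They can now be characterized.

\begin{corollary}\label{unique}
The group $G$ fixes exactly one theta characteristic if and only if $C/G\cong\mathbb P^1$ and one of the following holds:
\begin{enumerate}
\item $s=1$ and $c=0$;
\item $s=0$, $c=1$, and some character $\chi\colon G\to\CC^*$ satisfies $\chi(t)=-1$ for all $t\in I(G)$.
\end{enumerate}
In particular, uniqueness forces the $2$-part of the Schur multiplier of $G$ to be cyclic.
\end{corollary}

\begin{proof}
The exponent in Theorem~\ref{main} vanishes exactly when $h=0$ and $s+c=1$. If $c=0$, then $R$ is surjective and the existence criterion holds. If $s=0$, then $H^2(G,\CC^*)$ has no $2$-torsion. Hence every $u$ is the pull-back of the squaring map $\CC^*\to\CC^*$ along a character $\chi$, and $u(t)=1$ means that $\chi(t)=-1$.
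\end{proof}

The criterion is also valid for wild actions.

\begin{proposition}\label{charp}
The existence criterion of Theorem~\ref{main} holds over every algebraically closed field $k$ of characteristic $p>2$.
\end{proposition}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $G$. Lemma~\ref{odd} holds over $k$ with the same proof. Since $|P|$ is invertible in $k$, the pair $(C,P)$ lifts to a smooth projective curve with $P$-action over the ring of Witt vectors of $k$. Over this ring the scheme of theta characteristics and the fixed scheme of each involution of $P$ are finite \'etale. By Theorem~\ref{main} and the Lefschetz principle, $\Theta(C)^G\neq\varnothing$ if and only if some $v\in H^2(P,\FF_2)$ satisfies $v(t)=1$ for all $t\in I(P)$.

A class on $G$ which equals $1$ on $I(G)$ restricts to such a $v$. Conversely, given $v$, let $u$ be its corestriction to $G$. For $t\in I(G)$ the double coset formula gives
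\[
u(t)=\sum_{\sigma P\in(G/P)^t}v(\sigma^{-1}t\sigma)=\#(G/P)^t=[G:P]=1\quad\text{in }\FF_2 .\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{3.2. Parity.}
\medskip

Let $\theta\in\Theta(C)^G$, and let $x\in C$ be fixed by an involution $t\in G$. The two lifts of $t$ to $\wt G_\theta$ act on the fibre $\theta_x$ as $\pm\sqrt{-1}$. We write $y_x$ for the one which acts as $\sqrt{-1}$. For $\wt\sigma\in\wt G_\theta$ with image $\sigma\in G$ we have
\begin{equation}\label{conj}
y_{\sigma x}=\wt\sigma\,y_x\,\wt\sigma^{-1}.
\end{equation}
For $i\leq e$ let $x_i\in C$ be the image of the fixed point of $\gamma_i$, and put $y_i:=y_{x_i}$. Thus $y_i$ is the image under $\wt\Gamma\to\wt G_\theta$ of a lift of $\gamma_i^{m_i/2}$ which does not depend on $\theta$.

\begin{theorem}\label{parity}
Let $\theta\in\Theta(C)^G$.
\begin{enumerate}
\item Let $e>0$. If $y_1$ is conjugate to $zy_1$ in $\wt G_\theta$, then $\theta$ is even. Otherwise
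\[
h^0(C,\theta)\equiv\frac{|Z(t_1)|}{4}\sum_{i=1}^e\frac{\varepsilon_i}{m_i}\pmod2,
\]
where $\varepsilon_i$ is $1$, $-1$ or $0$ according as $y_i$ is conjugate to $y_1$, to $zy_1$ or to neither.
\item Let $e=0$. If $\wt G_\theta$ does not split, then $\theta$ is even. If it splits, then $\theta\cong f^*\theta_0\otimes\mathcal O_C(D)$, with $D$ as in \eqref{half} and $\theta_0^{\otimes2}\cong K_{C/G}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Serre duality the representations $H^0(C,\theta)$ and $H^1(C,\theta)$ of $\wt G_\theta$ are dual to each other.

(1) Since $y_1^2=z$, the element $y_1$ acts on $H^0(C,\theta)$ with eigenvalues $\pm\sqrt{-1}$, say with multiplicities $n_\pm$. For a fixed point $x$ of $t_1$ put $\varepsilon(x)=1$ if $y_x=y_1$, and $\varepsilon(x)=-1$ if $y_x=zy_1$. The derivative of $t_1$ at $x$ is $-1$. So the holomorphic Lefschetz formula \cite{AB} reads
\[
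2\sqrt{-1}\,(n_+-n_-)=\sum_{x\in C^{t_1}}\frac{\varepsilon(x)\sqrt{-1}}{2}.
\]
Hence $h^0(C,\theta)\equiv n_+-n_-=\frac14\sum_x\varepsilon(x)\pmod 2$.

If $\wt\sigma y_1\wt\sigma^{-1}=zy_1$, then $\sigma\in Z(t_1)$, and \eqref{conj} gives $\varepsilon(\sigma x)=-\varepsilon(x)$. So the sum vanishes.

Suppose that there is no such $\wt\sigma$. The orbit $Gx_i$ contains a fixed point of $t_1$ if and only if $t_i$ is conjugate to $t_1$, that is, if and only if $\varepsilon_i\neq0$. If $x$ and $\sigma x$ are both fixed by $t_1$, then $\sigma\in Z(t_1)$, because the cyclic stabilizer of $x$ has only one involution. Thus the fixed points in $Gx_i$ form a single $Z(t_1)$-orbit, of cardinality $|Z(t_1)|/m_i$. By \eqref{conj} we have $\varepsilon(x)=\varepsilon_i$ on this orbit. Summing over $i$ gives the formula.

(2) Suppose that $\wt G_\theta$ does not split. Let $P$ be a Sylow $2$-subgroup of $G$ and $\wt P$ its preimage. Then $\wt P$ does not split either, since restriction to $P$ is injective on $H^2(G,\FF_2)$. The group $P$ acts freely on $C$, and $h^0(C,\theta)=h^1(C,\theta)$. By the Lefschetz formula, $H^0(C,\theta)$ and $H^1(C,\theta)$ have the same character on $\wt P$. Hence $H^0(C,\theta)$ is a self-dual representation of $\wt P$.

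Its irreducible constituents of dimension greater than one have even dimension. A one-dimensional constituent $\psi$ satisfies $\psi(z)=-1$. It is not real, for otherwise its kernel would split $\wt P$. So these constituents occur in pairs $\psi,\overline\psi$, and $h^0(C,\theta)$ is even.

If $\wt G_\theta$ splits, then $G$ acts on $L=\theta(-D)$, and $L^{\otimes2}\cong f^*K_{C/G}$ equivariantly. The stabilizer of a point $x$ has odd order and acts trivially on $L_x^{\otimes2}$, hence also on $L_x$. So $L$ descends to a square root of $K_{C/G}$.
\end{proof}

\begin{remark}
The parity of $f^*\theta_0\otimes\mathcal O_C(D)$, for a covering with odd ramification, was computed by Serre \cite{Serre}. Together with his result, Theorems~\ref{main} and~\ref{parity} answer Problem 1. They also determine the orbits of $G$ on the even and on the odd theta characteristics, since a finite $G$-set is determined by the numbers of fixed points of the subgroups of $G$.
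\end{remark}

\section{Cyclic or dihedral Sylow $2$-subgroups; curves of even genus}

We use the classical fact that a $2$-group with exactly one involution is cyclic or generalized quaternion \cite[Kapitel III]{Huppert}.

\begin{proposition}\label{sufficient}
If the Sylow $2$-subgroups of $G$ are cyclic or dihedral, then $\Theta(C)^G\neq\varnothing$.
\end{proposition}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup. If $P$ is cyclic, let $\wt P$ be cyclic of order $2|P|$. If $P$ is dihedral, let $\wt P$ be generalized quaternion of order $2|P|$. In both cases $\wt P$ has a unique involution $z$, and $\wt P/\langle z\rangle\cong P$. So every involution of $P$ lifts to an element of order four. Now apply Theorem~\ref{main} to $P$, and then Lemma~\ref{odd}.
\end{proof}

\begin{proposition}\label{necessary}
Suppose that every involution of $G$ has a fixed point on $C$. If $\Theta(C)^G\neq\varnothing$, then the Sylow $2$-subgroups of $G$ are cyclic or dihedral.
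\end{proposition}

\begin{proof}
By Theorem~\ref{main} there is a double cover $\wt G$ whose only involution is $z$. The preimage $\wt P$ of a Sylow $2$-subgroup $P$ is therefore cyclic or generalized quaternion. So $P=\wt P/\langle z\rangle$ is cyclic or dihedral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sylow}]
Proposition~\ref{sufficient} shows that (2) implies (1). For the converse, choose generators $a_1,\dots,a_h$ of $G$ with $h\geq2$, and put $b_j=1$. Let $g_1,\dots,g_r$ list each involution of $G$ twice in succession. By the Riemann existence theorem this generating vector defines an action in which all involutions have fixed points. So (1) implies (2) by Proposition~\ref{necessary}.

For the last assertion it suffices to see that all involutions of $C$ have fixed points. An \'etale double cover of a curve of genus $g'$ has odd genus $2g'-1$. An involution of a smooth plane curve of degree at least four is induced by an involution of $\mathbb P^2$. The latter fixes a line pointwise, and this line meets the curve.
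\end{proof}

\begin{remark}
By the theorem of Gorenstein and Walter \cite{GW}, the nonabelian simple groups satisfying the conditions of Theorem~\ref{sylow} are $\mathfrak A_7$ and $\PSL_2(\FF_q)$ with $q\geq5$ odd.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{local}(1)]
By Theorem~\ref{sylow} we must show that a $2$-group $P$ is cyclic or dihedral if all its subgroups of order $8$ are. Such a group does not contain $Q_8$. If $P$ has at most one involution, it is therefore cyclic.

Otherwise $P$ contains a subgroup $V\cong(\ZZ/2)^2$. This subgroup is its own centralizer, since $P$ has no noncyclic abelian subgroup of order $8$. A $2$-group with a self-centralizing subgroup $(\ZZ/2)^2$ is dihedral or semidihedral, by a lemma of Suzuki \cite[Kapitel III]{Huppert}. Semidihedral groups contain $Q_8$, so $P$ is dihedral.
\end{proof}

Theorem~\ref{sylow} shows that a group whose order is not divisible by $8$ always fixes a theta characteristic. This is sharp in every genus.

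\begin{proposition}\label{everygenus}
For every $g\geq2$ there is an action of a group of order $8$ on a curve of genus $g$ which fixes no theta characteristic.
\end{proposition}

\begin{proof}
Let $l\geq0$ and $h=0$. For $G=Q_8$ take the generating vector
\[
(\mathbf i,\mathbf j,\pm\mathbf k,-1,\dots,-1),
\]
with $l$ entries $-1$. For $G=\langle a\rangle\times\langle b\rangle=\ZZ/4\times\ZZ/2$ take
\[
(a,a^{\pm1},b,a^2b,a^2,\dots,a^2),
\]
with $l$ final entries $a^2$. In each case one choice of sign makes the product trivial. The Hurwitz formula gives $g=2+2l$ in the first case and $g=3+2l$ in the second. All involutions have fixed points, so Proposition~\ref{necessary} applies.
\end{proof}

\section{$G$ abelian; curves of odd genus}

For an abelian group the criterion is an interpolation problem. Write the Sylow $2$-subgroup of $G$ as $\bigoplus_{j=1}^d\ZZ/n_j$ with $n_j\geq2$. Let $\xi_1,\dots,\xi_d$ be the corresponding coordinates on $G[2]\cong\FF_2^d$.

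\begin{proposition}\label{abelian}
An abelian group $G$ fixes a theta characteristic if and only if some $\FF_2$-linear combination of the functions
\[
\xi_j\quad(1\leq j\leq d),\qquad\xi_j\xi_l\quad(j<l,\ n_j=n_l=2)
\]
takes the value $1$ at every point of $I(G)$.
\end{proposition}

\begin{proof}
By the K\"unneth formula, $H^2(G,\FF_2)$ is spanned by the classes of the covers $\ZZ/2n_j\to\ZZ/n_j$ and by the products $\chi_j\chi_l$ with $j<l$. Here $\chi_j$ generates $H^1(\ZZ/n_j,\FF_2)$. On an involution $t$, the $j$-th class of the first kind has the value $\xi_j(t)$, and $\chi_j\chi_l$ has the value $\chi_j(t)\chi_l(t)$. The restriction of $\chi_j$ to $G[2]$ is $\xi_j$ if $n_j=2$, and is zero otherwise. Now apply Theorem~\ref{main}.
\end{proof}

\begin{example}
For $G=\ZZ/4\times\ZZ/2$ only linear functions occur. The vector $(a,a^{-1},b,b)$ has $I(G)=\{a^2,b\}$, and $\xi_1+\xi_2$ is a solution. Here $s=1$ and $c=2$, so there are four invariant theta characteristics. The vector $(a,a,b,a^2b)$ has the same signature and gives none.
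\end{example}

For $G=(\ZZ/2)^d$ the functions in Proposition~\ref{abelian} are the polynomial functions of degree at most two which vanish at $0$. We call them quadratic forms. We use the following observation: a function on $\FF_2^3$ has degree at most two if and only if the sum of its eight values is zero. Indeed, this sum is the coefficient of $\xi_1\xi_2\xi_3$.

\begin{proof}[Proof of Theorem~\ref{local}(2)]
Let $G=V_1\oplus\dots\oplus V_k$ with $V_j=\FF_2^3$, and choose nonzero vectors $v_j\in V_j$. Put
\[
p_0=0,\qquad p_j=v_1+\dots+v_j,\qquad A_j=p_{j-1}+V_j .
\]
Then $A_j\cap A_{j+1}=\{p_j\}$, and $A_j\cap A_l=\varnothing$ for $l\geq j+2$. Let $S$ be the set of points which lie in exactly one $A_j$. It contains $0$ and has $6k+2$ elements. For every function $F$ on $\bigcup A_j$ with values in an $\FF_2$-vector space we have
\begin{equation}\label{sum}
\sum_{v\in S}F(v)=\sum_{j=1}^k\ \sum_{v\in A_j}F(v).
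\end{equation}

Put $I=S\setminus\{0\}$. By \eqref{sum} the sum of the elements of $I$ is zero. Each $A_j$ contains at least six points of $I$, and their differences span $V_j$. So the elements of $I$ form a generating vector with $h=0$. It defines an action on a curve $C$ with $I(G)=I$ and
\[
g(C)=1+2^{3k-2}(6k-3),
\]
which is odd.

If $q$ is a quadratic form on $G$, then $\sum_{v\in I}q(v)=0$ by \eqref{sum}. Since $\#I$ is odd, $q$ cannot equal $1$ on all of $I$. Hence $\Theta(C)^G=\varnothing$.

Now let $H\subset G$ be a proper subgroup. Since $I$ generates $G$, there is a point $v_0\in I\setminus H$. Define $F\colon S\to\FF_2$ by $F(0)=F(v_0)=0$ and $F=1$ elsewhere. Choose the values $F(p_1),\dots,F(p_{k-1})$ successively, so that $F$ has sum zero on each of $A_1,\dots,A_{k-1}$. The sum of $F$ over $S$ is $6k=0$, so by \eqref{sum} its sum over $A_k$ is also zero. Therefore
\[
q_j(x):=F(p_{j-1}+x)+F(p_{j-1})
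\]
is a quadratic form on $V_j$ for every $j$. Let $q=q_1\oplus\dots\oplus q_k$. For $x\in V_j$ we have
\[
q(p_{j-1}+x)=\sum_{l<j}\bigl(F(p_l)+F(p_{l-1})\bigr)+q_j(x)=F(p_{j-1}+x).
\]
So $q$ equals $1$ on $I\setminus\{v_0\}$, which contains $I(H)=I\cap H$. By Proposition~\ref{abelian}, applied to $H$ and $q|_H$, we get $\Theta(C)^H\neq\varnothing$.
\end{proof}

\section{$T=[2,3,7]$, $T=[2,3,N]$; Hurwitz curves and modular curves}

A Hurwitz curve is a curve on which $G=\operatorname{Aut}(C)$ acts with signature $[2,3,7]$. For simple $G$ the number of invariant theta characteristics was found in \cite{BDH}. The following statement covers all Hurwitz curves.

\begin{proposition}
Let $C$ be a Hurwitz curve with generating vector $(g_1,g_2,g_3)$. If $g_1$ lifts to an element of order four in some double cover of $G$, then $\#\Theta(C)^G=2^{s-1}$. Otherwise $\Theta(C)^G=\varnothing$. Zero and every power of two occur as $\#\Theta(C)^G$.
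\end{proposition}

\begin{proof}
Here $h=0$ and $e=1$. The criterion of Theorem~\ref{main} says that $R\neq0$, which means that $c=0$. This proves the first two assertions.

By \cite{Macbeath}, $\PSL_2(\FF_8)$ is a Hurwitz group, and so is $\PSL_2(\FF_p)$ for $p=7$ and for every prime $p\equiv\pm1\pmod7$. The first group is perfect with trivial Schur multiplier. So all its double covers split, and it fixes no theta characteristic.

Let $p_1,\dots,p_k$ be distinct primes congruent to $\pm1$ modulo $7$. The groups $\PSL_2(\FF_{p_j})$ are pairwise non-isomorphic simple quotients of the triangle group, so their product $G$ is also a Hurwitz group. Its Schur multiplier is $(\ZZ/2)^k$. The first component of $g_1$ is an involution, and it lifts to an element of order four in $\SL_2(\FF_{p_1})$. Pulling this double cover back to $G$, we get $\#\Theta(C)^G=2^{k-1}$.
\end{proof}

The group $G=\SL_2(\ZZ/N)/\{\pm1\}$ acts on the modular curve $X(N)$ with signature $[2,3,N]$. For prime $N$ the next result is known, see \cite{Dolgachev}.

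\begin{proposition}
For every $N\geq7$ the curve $X(N)$ has a $G$-invariant theta characteristic.
\end{proposition}

\begin{proof}
The stabilizers of orders $2$ and $N$ are conjugate to the groups generated by
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad U=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Let $u_0$ be the class of the double cover $\SL_2(\ZZ/N)$. Then $u_0(J)=1$, which settles the case of odd $N$.

Let $N$ be even. Then $u_0(U^{N/2})=0$. The kernel of $\SL_2(\ZZ/2N)\to\SL_2(\ZZ/N)$ consists of the matrices
\[
1+N\begin{pmatrix}x_1&x_2\\x_3&x_1\end{pmatrix},\qquad x_1,x_2,x_3\in\FF_2 .
\]
Conjugation by $J$ exchanges $x_2$ and $x_3$, and conjugation by $U$ adds $x_3$ to both $x_1$ and $x_2$. So the subgroup $K$ defined by $x_1+x_2+x_3=0$ is normal in $\SL_2(\ZZ/2N)$, and $\SL_2(\ZZ/2N)/\pm K$ is a double cover of $G$. Its class $u_1$ satisfies $u_1(U^{N/2})=1$, because $U^N\notin\pm K$. Hence one of $u_1$ and $u_0+u_1$ takes the value $1$ on both $J$ and $U^{N/2}$, and Theorem~\ref{main} applies.
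\end{proof}

\end{document}
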